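\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{utver}[theor]{\hspace{1cm}{\sc Proposition}}
\newtheorem{sledst}[theor]{\hspace{1cm}{\sc Corollary}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem{exa}[theor]{\hspace{1cm}{\sc Example}}
\newtheorem{rem}[theor]{\hspace{1cm}{\sc Remark}}
\newtheorem{quest}[theor]{\hspace{1cm}{\sc Question}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dir}{dir}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{({\mathbb C}^\star)}
\newcommand{\CP}{\mathbb C\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ho}{\mathsf H}

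\title{A Lefschetz theorem for sch\"on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a sch\"on complete intersection in an algebraic torus $T$, with non-empty Newton polyhedra $N_1,\ldots,N_k$, and let $d$ be the least of the numbers $\dim(N_{i_1}+\cdots+N_{i_q})-q$. We prove that the pair $(T,H)$ is $d$-connected. In particular, $H$ and $T$ have the same Betti numbers below dimension $d$. This answers a question of Esterov, who proved the equality of Betti numbers for polyhedra of full dimension.

The bound is exact whenever the equations have convex tropicalizations, and it holds with an explicit loss for complete intersections that are not sch\"on. We also show that, in general, the tropicalization does not determine even the number of components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

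A generic complete intersection in a torus, with Newton polytopes of full dimension, has the same homology and homotopy groups as the torus below its own dimension \cite{dkh}, \cite{oka}. For smaller polytopes, Khovanskii \cite{kh16} proved that it is connected as soon as the sum of any $q$ of them has dimension greater than $q$.

Esterov \cite{schon} introduced the much larger class of sch\"on complete intersections. He extended the first result to this class at the level of Betti numbers \cite[Theorem 1.5]{schon}, and asked whether the two results have a common generalization \cite[Question 5.2]{schon}. We prove that they do, and that it holds for homotopy groups.

\subsection{Definitions}
Let $T\simeq\CC^n$ be a torus with the character lattice $M$. We write $x^a$ for the character $a\in M$. A {\it complete intersection} $\cH$ is a chain $T=H_0\supset H_1\supset\cdots\supset H_k$, where $H_i$ is the zero locus of a regular function $f_i$ on $H_{i-1}$ that vanishes on no component of $H_{i-1}$. Fix a smooth projective toric variety $X=X_\Sigma\supset T$ such that each closure $\bar H_i$ meets each orbit in codimension $i$ or not at all.

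\begin{defin}[\cite{schon}]
1. A point $p\in\bar H_i\setminus T$ is {\it good} for $H_i$ if, near $p$, the variety $\bar H_i$ is smooth, transversal to the orbit of $p$, and has multiplicity one in the divisor of $f_i$. If all points of $\bar H_i\setminus T$ are good for $H_i$, for all $i$, then $\cH$ is a {\it sch\"on complete intersection} (SCI).

2. Let $\alpha$ run over the components of $\bar H_{i-1}\setminus T$ along which $\bar H_{i-1}$ is generically smooth (for an SCI, these are all the components). Let $l_\alpha(a)$ and $m_{i,\alpha}$ be the pole orders of $x^a$ and $f_i$ along $\alpha$. The pairs $(l_\alpha,m_{i,\alpha})$ are the {\it boundary data}, and the $i$-th {\it Newton polyhedron} is
$$N_i:=\{a\in M\otimes\R\,|\,l_\alpha(a)\leqslant m_{i,\alpha}\mbox{ for all }\alpha\}.$$
\end{defin}

We use two basic facts from \cite{schon}. The sch\"on property and the Newton polyhedra of an SCI do not depend on $X$, so we may subdivide $\Sigma$. Each member $H_i$ of an SCI is smooth outside finitely many isolated complete intersection singularities.

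For $I\subset[k]:=\{1,\ldots,k\}$, put $N_I:=\sum_{i\in I}N_i$, with $N_\varnothing=\{0\}$.

\begin{defin}
If all $N_i$ are non-empty and $0\leqslant j<k$, set
$$d_j:=\min\{\dim N_I-|I|\ :\ I\subset[k],\ I\not\subset[j]\}.$$
The number $d:=d_0$, the minimum over all non-empty $I$, is the {\it index} of $\cH$.
\end{defin}

Taking $I=[k]$ gives $d_j\leqslant n-k$. A pair $(B,A)$ is {\it $d$-connected} if $\pi_i(A)\to\pi_i(B)$ is bijective for $i<d$ and surjective for $i=d$, for all base points. For $d<0$ this imposes no condition.

\subsection{Connectedness}

\begin{theor}[proved in Section \ref{sproofs}]\label{thmain}
Let $\cH$ be an SCI with non-empty Newton polyhedra.

1. The pair $(T,H_k)$ is $d$-connected. In particular, the map of homology groups $\Ho_i(H_k;\Z)\to\Ho_i(T;\Z)$ is bijective for $i<d$ and surjective for $i=d$, and $\beta_i(H_k)=\binom ni$ for $i<d$.

2. More generally, the pair $(H_j,H_k)$ is $d_j$-connected if $H_1,\ldots,H_j$ are smooth.
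\end{theor}

Thus $H_k$ is non-empty for $d\geqslant0$, is connected for $d\geqslant1$, and has the fundamental group $\Z^n$ for $d\geqslant2$. Part 1 answers \cite[Question 5.2]{schon} affirmatively. It allows singularities, and does not require $\cH$ to be Newtonian in the sense of \cite{schon}.

\begin{exa}
1. If all $N_i$ have full dimension, then $d=n-k$, and we recover \cite[Theorem 1.5.2]{schon}. The same full range is already reached if $\dim N_i\geqslant n-k+i$ for all $i$.

2. Let $f$ be a generic Laurent polynomial whose support $A$ has dimension $n\geqslant3$. By \cite{eng}, the critical locus $f=x_1\partial f/\partial x_1=0$ is an SCI with $m_{2,\alpha}=\max l_\alpha|_{\hat A}-\max l_\alpha|_A$ for a certain {\it incremental polytope} $\hat A$. Hence $N_2$ contains $K:=\{v\,|\,A+v\subset\hat A\}$. Connectedness of this locus is proved in \cite[Theorem 1.4]{eng} for $\dim K=n$. By Theorem \ref{thmain}, the inequality $\dim K\geqslant2$ suffices. For other results on irreducibility of such loci, see \cite{zh} and \cite{elim}.
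\end{exa}

Call an SCI {\it convex} if there are non-empty rational polyhedra $P_i\subset N_i$ with the following property: for each $p\in\bar H_{i-1}\setminus T$, some $a\in P_i$ satisfies $l_\alpha(a)=m_{i,\alpha}$ for all $\alpha\ni p$. This holds if the tropicalization of each $f_i$ is the restriction of the support function of $P_i$: take $a$ maximizing $\sum_{\alpha\ni p}l_\alpha$. In particular, it holds for generic equations with Newton polytopes $P_i$.

\begin{theor}[proved in Section \ref{sexact}]\label{thexact}
For a convex SCI of index $d\geqslant0$, the pair $(T,H_k)$ is not $(d+1)$-connected. Moreover, replacing $N_i$ with $P_i$ in the definition of $d$ gives the same number.
\end{theor}

The range for the Betti numbers cannot be extended either. A generic hypersurface with a $(d+1)$-dimensional Newton polytope of lattice volume $v$ has $\beta_d=\binom nd+v-1$.

One can drop the sch\"on assumption at the following cost.

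\begin{sledst}[proved in Section \ref{sproofs}]\label{corbad}
Let $\cH$ be any complete intersection with non-empty Newton polyhedra. Suppose that, for each $i$, the points of $\bar H_i\setminus T$ that are not good form a set of dimension at most $s$, where $s=-1$ if there are none. Then the pair $(T,H_k)$ is $\min(d,\,n-k-s-1)$-connected.
\end{sledst}

Some loss is unavoidable. The hypersurface $(1+\sum x_i)(2+\sum x_i)=0$ has $d=n-1$ and $s=n-2$, and it is disconnected.

\subsection{Projections}
The function $f_i$ of an SCI is given only on $H_{i-1}$, and need not be a combination of monomials from $N_i$. So we can neither reorder the equations nor move them into general position. Our substitute for general position is an estimate on the fibers of all monomial projections.

A rational subspace $W\subset M\otimes\R$ defines a projection $\pi_W:T\to T_W$ onto the torus with the character lattice $W\cap M$. For a locally closed subvariety $Y\subset T$ of pure dimension, put
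$$\kappa(Y,W):=2\dim Y-\dim(Y\times_{T_W}Y),\qquad\kappa(\varnothing,W):=+\infty.$$
The difference $\dim Y-\kappa(Y,W)$ is known as the defect of semismallness of $\pi_W|_Y$.

\begin{theor}[proved in Section \ref{sproofs}]\label{thproj}
Let $\cH$ be an SCI with non-empty Newton polyhedra and smooth $H_1,\ldots,H_k$. Then, for every rational subspace $W$,
$$\kappa(H_k,W)\geqslant\min_{I\subset[k]}\bigl(\dim(W+N_I)-|I|\bigr).$$
\end{theor}

The proof alternates between dimensions and topology. The estimate for $H_{i-1}$ gives Lefschetz theorems for divisors in $H_{i-1}$, by a theorem of Goresky and MacPherson. These imply a Lefschetz theorem for generic sections of $H_i$, which in turn rules out large fibers on $H_i$.

The use of the ratios $f_i^q/x^{qa}$ with $a\in N_i$ comes from \cite{schon}, where Morse theory with non-isolated critical points is suggested as an approach to the question. The principle that the class of a large fiber obstructs a Lefschetz theorem is familiar from the work of de Cataldo and Migliorini \cite{dcm}. For conditions of a similar shape in the study of Lefschetz operators, see \cite{hu}.

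\subsection{Tropicalization}
One would like to go further and read the exact Betti numbers of every SCI from its tropicalization. This is impossible. Recall that an SCI is {\it Newtonian} if $m_{i,\alpha}$ depends only on $i$ and on the toric divisor containing $\alpha$. Its tropicalization is then determined by the boundary data.

\begin{theor}[proved in Section \ref{shalphen}]\label{thcounter}
Fix an integer $\mu\geqslant2$. For each positive divisor $b$ of $\mu$, there is a smooth Newtonian SCI $H_2\subset H_1\subset\CC^3$ with non-empty Newton polyhedra, such that:

1. the boundary data and the tropicalization do not depend on $b$;

2. the curve $H_2$ has exactly $b$ connected components;

3. no component lies in a coset of a proper subtorus.
\end{theor}

So the Betti numbers of an SCI are not determined by the boundary data, and its components need not lie in distinct cosets of a subtorus. This answers \cite[Questions 5.4.2 and 1.6]{schon} negatively. For \cite[Question 5.4.1]{schon}, see Remark \ref{remlin}.

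\subsection{The structure}
Section \ref{sgeneric} recalls the topological results we need and studies generic sections of an SCI. Section \ref{sstep} describes the effect of adding one equation, and proves Theorems \ref{thmain} and \ref{thproj} and Corollary \ref{corbad}. Section \ref{slimits} proves Theorems \ref{thexact} and \ref{thcounter}. Section \ref{sdisc} states what remains open.

\section{Monomial projections and generic sections}\label{sgeneric}

\subsection{Lefschetz theorems with large fibers}
The following properties of connected pairs are standard.

\begin{lemma}\label{ltop}
1. If $A\subset B\subset C$, and $(C,B)$ and $(B,A)$ are $d$-connected, then so is $(C,A)$.

2. If $A\subset B\subset C$, the pair $(C,A)$ is $d$-connected, and $(B,A)$ is $(d-1)$-connected, then $(C,B)$ is $d$-connected.

3. If $A$ and $B$ are open in $A\cup B$, and $(A,A\cap B)$ is $d$-connected, then so is $(A\cup B,B)$.
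\end{lemma}

For a hyperplane $L\subset\CP^N$, let $L_\delta$ be its open $\delta$-neighborhood in the Fubini--Study metric. The maps in the next theorem need not be proper.

\begin{theor}[{\cite[Part II, Sections 1.1 and 1.2]{gm}}]\label{thgm}
Let $Y$ be a quasiprojective variety of pure dimension $m$, and let $\Psi:Y\to\CP^N$ be a morphism.

1. Assume that $Y$ is smooth, $L$ is a hyperplane, and
$$\dim\{(y,y')\in Y\times Y\,|\,\Psi(y)=\Psi(y')\notin L\}\leqslant2m-e.$$
Then $(Y,\Psi^{-1}L_\delta)$ is $(e-1)$-connected for all small $\delta>0$. If $L$ is generic, then $(Y,\Psi^{-1}L)$ is $(e-1)$-connected.

2. Assume that $Y\subset T$ is the zero locus of $n-m$ functions, and $\Psi$ has finite fibers. Then $(Y,\Psi^{-1}L)$ is $(m-c)$-connected for a generic linear subspace $L$ of codimension $c$.
\end{theor}

In \cite{gm}, the hypothesis of Part 1 is expressed through the dimensions $\phi(j)$ of the sets of points outside $L$ with $j$-dimensional fibers. The displayed dimension equals $\max_j(\phi(j)+2j)$. For disconnected $Y$, the theorem is applied to each component.

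We also need Hamm's theorem \cite{hamm}: the link of an $m$-dimensional isolated complete intersection singularity is $(m-2)$-connected.

\subsection{Generic sections}

\begin{lemma}\label{lslice}
Let $\cH$ be an SCI. Let $g$ be a generic linear combination of the monomials from a finite non-empty set $A\subset M$, and put $G:=\{g=0\}\subset T$. Then all $H_i\cap G$ are smooth. For each $0\leqslant j\leqslant k$, the equations
$$f_1,\ldots,f_j,\,g,\,f_{j+1},\ldots,f_k$$
define an SCI whose Newton polyhedra contain $N_1,\ldots,N_j,\conv A,N_{j+1},\ldots,N_k$ respectively.
\end{lemma}

\begin{proof}
Subdivide $\Sigma$ so that it refines the normal fan of $\conv A$. For every $p\in X$, there is then $a_p\in A$ such that all $x^{a-a_p}$, $a\in A$, are regular at $p$. So the local equations $g/x^{a_p}=0$ define a generic member $\bar G$ of a base point free linear system on $X$. By Bertini's theorem, $\bar G$ misses the singular points of each $H_i$, and is transversal to the smooth part of $H_i$ and to the intersections of $\bar H_i$ with the boundary orbits. In particular, $H_i\cap G$ is smooth.

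At a point $p\in(\bar H_i\cap\bar G)\setminus T$, take local equations $u_1,\ldots,u_r$ of the toric divisors through $p$, local equations of $\bar H_1,\ldots,\bar H_i$ (each in the previous one), and a local equation of $\bar G$. By transversality, they extend to a coordinate system on $X$. This gives the sch\"on property.

On $\bar H_i$, every character is a unit times a Laurent monomial in $u$. The same holds for $f_{i+1}$, up to a factor of a local equation of $\bar H_{i+1}$ if $p\in\bar H_{i+1}$. Restriction to $\bar G$ does not change these monomials. Hence the inequalities defining the new Newton polyhedron of $f_{i+1}$ are among those defining $N_{i+1}$. Finally, $x^a/g$ is regular on $X\setminus\bar G$ for $a\in A$, so $A$ lies in the Newton polyhedron of $g$.
\end{proof}

Let $W\ne0$ be a rational subspace, and let $a_1,\ldots,a_\nu$ be a basis of $W\cap M$. A {\it generic $W$-section} is the hypersurface $G$ of Lemma \ref{lslice} for $A=\{0,a_1,\ldots,a_\nu\}$. It is the preimage of a generic hyperplane under the map $T\to T_W\subset\CP^\nu$. So Theorem \ref{thgm}.1 says that, for smooth $Y\subset T$,
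\begin{equation}\label{eqgeneric}
(Y,\,Y\cap G)\mbox{ is }(\kappa(Y,W)-1)\mbox{-connected.}
\end{equation}

For non-empty $Y$, we have $0\leqslant\kappa(Y,W)\leqslant\dim Y$ and $\kappa(Y,0)=0$. If $F\subset Y$ is a union of finitely many fibers of $\pi_W|_Y$, then the fiber square of $Y$ is the union of those of $F$ and $Y\setminus F$. Therefore
\begin{equation}\label{eqsplit}
\kappa(Y,W)=\min\bigl(\kappa(Y\setminus F,W),\ 2\codim_YF\bigr),
\end{equation}
where the empty set has infinite codimension. We call such a finite union $F$ {\it sufficient} if $\pi_W(F)$ contains the image of every irreducible component of $Y\times_{T_W}Y$ that is mapped to a point of $T_W$. Sufficient unions always exist.

\begin{lemma}\label{lsquare}
Let $Y\subset T$ have pure dimension, let $0\ne W\subset W'$ be rational subspaces, and let $F$ be a sufficient union of fibers of $\pi_W|_Y$. Then a generic $W$-section $G$ misses $F$, and:

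1. $\kappa(Y\cap G,W')\geqslant\kappa(Y,W')-1$;

2. $\kappa(Y\setminus F,W)\geqslant\kappa(Y\cap G,W)+1$.
\end{lemma}

\begin{proof}
A generic hyperplane misses the finite set $\pi_W(F)$, and $Y\cap G$ is empty or of pure dimension $\dim Y-1$. The fiber square of $Y\cap G$ over $T_{W'}$ is the preimage of this hyperplane under $Y\times_{T_{W'}}Y\to T_W$. An irreducible component $R$ of $Y\times_{T_{W'}}Y$ misses the preimage if it is mapped to a point, and meets it in dimension $\dim R-1$ otherwise. This proves Part 1. For Part 2, take $W'=W$ and note that the components of the second kind cover the fiber square of $Y\setminus F$.
\end{proof}

\section{Connectedness recursion}\label{sstep}

\subsection{A tube around the zero locus}
Let $H\subset T$ be a closed subvariety of pure dimension, and let $f$ be a regular function on it. We say that $(H,f)$ has {\it normal crossings at infinity} if, near every $p\in\bar H\setminus T$, the variety $\bar H$ is smooth and has local coordinates $u_1,\ldots,u_r,w_1,\ldots,w_s,\ldots$ with $s\geqslant0$, such that:

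-- the $u_i$ are the restrictions of local equations of the toric divisors through $p$;

-- $f$ is the product of a unit, $w_1\cdots w_s$, and a Laurent monomial in $u$.

\noindent The Newton polyhedron $N(f)$ is defined by the pole orders, as before. For an SCI, the pair $(H_{k-1},f_k)$ has normal crossings at infinity. So does $(H_{k-1},f_kg)$ for $g$ as in Lemma \ref{lslice}, by the proof of that lemma, and $N(f_kg)\supset N_k+\conv A$.

\begin{lemma}\label{ltube}
Let $(H,f)$ have normal crossings at infinity. For an integer $q>0$ and points $b_0,\ldots,b_\nu\in M\cap qN(f)$, put
$$\rho:=\frac{|f|^{2q}}{\sum_j|x^{b_j}|^2}:H\to\R.$$
Then the inclusion of $H':=\{f=0\}$ into $\{\rho<\delta\}$ is a homotopy equivalence for all small $\delta>0$.
\end{lemma}

\begin{proof}
We push both sets into a compact part of $H$ by a flow that preserves $\rho$.

Take a lattice polytope with the normal fan $\Sigma$ and with $0$ in its interior. Let $\theta$ be the sum of $|x^b|^2$ over its vertices $b$. Near each point of $X\setminus T$, the function $\theta$ is a positive smooth function times $|u_1^{-\gamma_1}\cdots u_r^{-\gamma_r}|^2$, with all $\gamma_i>0$. In particular, $\theta$ is proper on $T$.

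Near a point $p\in\bar H'\setminus T$, we have $s\geqslant1$ and
$$\rho=|w_1\cdots w_s|^{2q}/\sigma,\qquad\sigma=\sum\nolimits_j|\varepsilon_ju^{c_j}|^2,$$
with units $\varepsilon_j$ and exponents $c_j\in\Z^r$. Let $\xi$ and $\eta$ be the real vector fields generating the flows $w_1\mapsto\exp(t)w_1$ and $u\mapsto\exp(t)u$. A derivative of $\log\sigma$ is a convex combination of the same derivatives of the functions $\log|\varepsilon_ju^{c_j}|^2$. Hence, on $H$ near $p$, the function $\eta(\log\sigma)$ is bounded and $\xi(\log\sigma)=O(|w_1|)$. So the field
$$v_p:=\eta+\frac{\eta(\log\sigma)}{2q-\xi(\log\sigma)}\,\xi$$
is smooth on $H$ near $p$, and the coefficient of $\xi$ is bounded. Since $\eta\rho=-\rho\cdot\eta(\log\sigma)$ and $\xi\rho=\rho\cdot(2q-\xi(\log\sigma))$, we have $v_p\rho=0$. As we approach $p$, we have $\eta(\log\theta)\to-2\sum\gamma_i$ and $\xi(\log\theta)\to0$, so $v_p\theta<0$ near $p$.

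Glue the fields $v_p$ by a partition of unity and rescale. We obtain an open neighborhood $\Omega$ of $\bar H'\setminus T$ in $\bar H$, and a smooth field $v$ on $\Omega\cap H$ with $v\rho=0$ and $v\theta=-1$.

Since $b_j\in qN(f)$, the functions $x^{b_j}/f^q$ are regular on $\bar H\setminus\bar H'$, so $1/\rho$ is continuous there. The compact set $\bar H\setminus(T\cup\Omega)$ misses $\bar H'$. It therefore has an open neighborhood $\Omega'$ on which $\rho>\delta_0$, for some $\delta_0>0$. The union $\Omega\cup\Omega'$ contains $\bar H\setminus T$, so for large $R$ we have
$$\{x\in H\,|\,\rho(x)\leqslant\delta_0,\ \theta(x)\geqslant R\}\subset\Omega.$$
The sets $\{\rho\leqslant\delta_0,\,R\leqslant\theta\leqslant R'\}$ are compact, so a trajectory of $v$ starting in one of them continues until $\theta=R$. Thus, for $\delta\leqslant\delta_0$, the flow gives deformation retractions of $H'$ and of $\{\rho<\delta\}$ onto their intersections with $K:=H\cap\{\theta\leqslant R\}$.

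The function $\rho$ is continuous and semialgebraic on the compact semialgebraic set $K$. So it is linear on the simplices of some triangulation of $K$ \cite[Section II.3]{shiota}. If $\delta$ is less than all of its positive values at the vertices, then $K\cap\{\rho<\delta\}$ deformation retracts onto $K\cap\{\rho=0\}=K\cap H'$.
\end{proof}

For a non-empty rational polyhedron $N$, let $\dir N$ be the linear span of $N-N$.

\begin{utver}\label{pstep}
Let $(H,f)$ have normal crossings at infinity, and put $H':=\{f=0\}$. Assume that $N(f)\ne\varnothing$, and let $V\subset\dir N(f)$ be a rational subspace.

1. There are a morphism $\Psi$ from $H$ to a projective space and a hyperplane $L$ with the following properties: each fiber of $\Psi$ lies in a fiber of $\pi_V$, we have $H'=\Psi^{-1}L$, and the inclusion $H'\subset\Psi^{-1}L_\delta$ is a homotopy equivalence for small $\delta$.

2. If $H$ is smooth, then $(H,H')$ is $(\kappa(H,V)-1)$-connected.
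\end{utver}

\begin{proof}
Take a rational point $a$ in the relative interior of $N(f)$, and a basis $a_1,\ldots,a_\nu$ of $V\cap M$. For a sufficiently large and divisible $q$, the points $b_0:=qa$ and $b_j:=qa+a_j$ lie in $M\cap qN(f)$. Put
$$\Psi:=(f^q:x^{b_0}:\cdots:x^{b_\nu}),$$
and let $L$ be the first coordinate hyperplane. The point $\Psi(x)$ determines all $x^{a_j}$, and hence $\pi_V(x)$. Its distance to $L$ is $\arctan\sqrt{\rho(x)}$. So Part 1 follows from Lemma \ref{ltube}. The fiber square of $\Psi$ lies in $H\times_{T_V}H$, so Part 2 follows from Part 1 and Theorem \ref{thgm}.1.
\end{proof}

\subsection{The recursive inequality}

\begin{utver}\label{prec}
Let $\cH$ be an SCI such that $H:=H_{k-1}$ and $H':=H_k$ are smooth and $N_k\ne\varnothing$. Then, for all rational subspaces $W$ and $V\subset\dir N_k$,
$$\kappa(H',W)\geqslant\min\bigl(\kappa(H,W),\ \kappa(H,W+V)-1\bigr).$$
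\end{utver}

\begin{proof}
Denote the right hand side by $e$. We use induction on $\dim H$, for all SCIs at once. There is nothing to prove if $H'=\varnothing$ or $e\leqslant0$. This covers the cases $\dim H\leqslant1$ and $W=0$. Otherwise, choose a sufficient union $F$ of fibers of $\pi_W|_{H'}$, and then a generic $W$-section $G=\{g=0\}$.

\smallskip
{\it i) The estimate outside $F$.} By Lemma \ref{lslice}, the inductive hypothesis applies to the SCI $(g,f_1,\ldots,f_k)$, whose last two members are $H\cap G$ and $H'\cap G$. Together with Lemma \ref{lsquare}.1 for $H$, it gives $\kappa(H'\cap G,W)\geqslant e-1$. By Lemma \ref{lsquare}.2 for $H'$,
\begin{equation}\label{eqout}
\kappa(H'\setminus F,W)\geqslant e.
\end{equation}
Since $G$ misses $F$, statement \eqref{eqgeneric} now gives
\begin{equation}\label{eqopen}
\Ho_i(H'\setminus F,\,H'\cap G)=0\quad\mbox{for }i<e.
\end{equation}

{\it ii) A Lefschetz theorem for the whole of $H'$.} The set $D:=H'\cup(H\cap G)$ is the zero locus of $f_kg$ on $H$, and $\dir N(f_kg)\supset W+V$. By Proposition \ref{pstep}.2, we have $\Ho_i(H,D)=0$ for $i\leqslant e$. By \eqref{eqgeneric}, we have $\Ho_i(H,H\cap G)=0$ for $i<e$. In the exact sequence
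$$\Ho_{i+1}(H,D)\to\Ho_i(D,H\cap G)\to\Ho_i(H,H\cap G),$$
the middle term equals $\Ho_i(H',H'\cap G)$ by excision. Hence
\begin{equation}\label{eqwhole}
\Ho_i(H',\,H'\cap G)=0\quad\mbox{for }i<e.
\end{equation}

{\it iii) The estimate for $F$.} By \eqref{eqopen}, \eqref{eqwhole} and the exact sequence
$$\Ho_i(H',H'\cap G)\to\Ho_i(H',H'\setminus F)\to\Ho_{i-1}(H'\setminus F,H'\cap G),$$
we have $\Ho_i(H',H'\setminus F)=0$ for $i<e$. As $H'$ is smooth, Poincar\'e duality identifies this group with the compactly supported cohomology group $\Ho_c^{2\dim H'-i}(F)$. If $F\ne\varnothing$, the latter is non-zero for $i=2\codim_{H'}F$. Thus $2\codim_{H'}F\geqslant e$. Together with \eqref{eqout} and \eqref{eqsplit}, this gives $\kappa(H',W)\geqslant e$.
\end{proof}

\subsection{Proofs}\label{sproofs}

\begin{proof}[Proof of Theorem \ref{thproj}]
For $k=0$, we have $\kappa(T,W)=\dim W$. For $k>0$, apply Proposition \ref{prec} with $V=\dir N_k$, and estimate both terms on its right hand side by induction on $k$. The first term gives the minimum over the sets $I\not\ni k$, and the second one gives the minimum over the sets $I\ni k$.
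\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain} for smooth $H_1,\ldots,H_{k-1}$]
Part 1 is the case $j=0$ of Part 2. For $j<i\leqslant k$, Theorem \ref{thproj} gives
$$\kappa(H_{i-1},\dir N_i)-1\geqslant\min_{J\subset[i-1]}\bigl(\dim N_{J\cup\{i\}}-|J|-1\bigr)\geqslant d_j.$$
By Proposition \ref{pstep}.2, each of these pairs $(H_{i-1},H_i)$ is $d_j$-connected. Hence so is $(H_j,H_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain} in general]
We first replace $f_k$ with a generic equation, which avoids the singular points, and then compare the two zero loci.

Write $e:=d_j$, $H:=H_{k-1}$, $m:=n-k+1$ and $W:=\dir N_k$. We may assume $e\geqslant0$. Then $W\ne0$ and $e\leqslant m-1$. By the definition of $d_j$,
\begin{equation}\label{eqJ}
\dim(W+N_J)-|J|\geqslant e+1\quad\mbox{for all }J\subset[k-1].
\end{equation}
Let $S$ be the finite set of singular points of $H$. Choose a sufficient union $F\supset S$ of fibers of $\pi_W|_H$, and put $Y:=H\setminus F$.

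\smallskip
{\it i) The pair $(H_j,Y)$ is $e$-connected.} Let $G=\{g=0\}$ be a generic $W$-section. By Lemma \ref{lslice}, the SCI
$$(f_1,\ldots,f_j,\,g,\,f_{j+1},\ldots,f_{k-1})$$
has smooth members, and its last member is $H\cap G$. The Newton polyhedron of $g$ contains a simplex spanning $\dir N_k$, so the number $d_j$ of this SCI is at least $e$. By the smooth case, $(H_j,H\cap G)$ is $e$-connected.

Theorem \ref{thproj} for the same SCI and \eqref{eqJ} give $\kappa(H\cap G,W)\geqslant e$. So $\kappa(Y,W)\geqslant e+1$ by Lemma \ref{lsquare}.2, and $(Y,H\cap G)$ is $e$-connected by \eqref{eqgeneric}. Now apply Lemma \ref{ltop}.2.

\smallskip
{\it ii) We have $2\codim_HF\geqslant e$.} This is clear if $F$ is finite. Otherwise, let $G'=\{g'=0\}$ be a generic $(M\otimes\R)$-section. Then $F\cap G'$ has the same codimension in $H\cap G'$ as $F$ has in $H$. Apply Theorem \ref{thproj} to the SCI $(g',f_1,\ldots,f_{k-1})$, whose members are smooth. The subsets of equations containing $g'$ contribute at least $n-k\geqslant e$ to the minimum, and the others contribute at least $e+1$ by \eqref{eqJ}. So $\kappa(H\cap G',W)\geqslant e$, and the claim follows from \eqref{eqsplit}.

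\smallskip
{\it iii) Comparison with $H_k$.} Take $\Psi$ and $L$ from Proposition \ref{pstep}.1 for $(H,f_k)$ and $V=W$. Let $E$ be the union of those irreducible components of $F$ that $\Psi$ maps to a point outside $L$. The variety $Y':=H\setminus(E\cup S)$ is smooth and contains $Y$. We claim that
$$\dim\{(y,y')\in Y'\times Y'\,|\,\Psi(y)=\Psi(y')\notin L\}\leqslant2m-e-1.$$
Such points $y$ and $y'$ lie in one fiber of $\pi_W$, so they are both in $Y$ or both in $F$. In the first case, the bound follows from $\kappa(Y,W)\geqslant e+1$. In the second case, the pair lies in $F'\times F''$ for some components $F',F''\not\subset E$ of $F$. This product is irreducible, and its dimension is at most $2m-e$ by (ii). The pairs in question are not dense in it, since otherwise $\Psi$ would map $F'$ to a point outside $L$. This proves the claim.

For small $\delta$, the set $U:=\Psi^{-1}L_\delta$ misses $E$, and $(Y',Y'\cap U)$ is $e$-connected by Theorem \ref{thgm}.1. Put $Y'':=Y'\cup U$. By Lemma \ref{ltop}.3, the pair $(Y'',U)$ is $e$-connected.

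The pair $(Y',Y)$ is $(e-1)$-connected by general position, because $Y'\setminus Y$ is a subvariety of real codimension at least $e$ in the manifold $Y'$. The set $Y''\setminus Y'$ lies in $S$, so each of its points has a conical neighborhood with an $(m-2)$-connected link. Hence $(Y'',Y')$ is $(m-1)$-connected by Lemma \ref{ltop}.3, and $(Y'',Y)$ is $(e-1)$-connected. By (i) and Lemma \ref{ltop}.2, the pair $(H_j,Y'')$ is $e$-connected.

In the chain $H_k\subset U\subset Y''\subset H_j$, the first inclusion is a homotopy equivalence and the other two are $e$-connected. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corbad}]
Put $c:=s+1$. We may assume $1\leqslant c\leqslant n-k$. Embed $X$ into a projective space by a set of monomials $A$, so that $\dim\conv A=n$. Let $g_1,\ldots,g_c$ be generic combinations of these monomials. They define a generic linear section $\bar G\subset X$ of codimension $c$.

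Since $c>s$, the section misses all the points that are not good. It meets each $H_i$ properly. By Bertini's theorem, it is transversal to the intersections of the $\bar H_i$ with the boundary orbits at the good points. So the local computation in the proof of Lemma \ref{lslice} applies: the equations $(g_1,\ldots,g_c,f_1,\ldots,f_k)$ define an SCI whose Newton polyhedra contain $\conv A,\ldots,\conv A,N_1,\ldots,N_k$. Its index is at least $e:=\min(d,n-k-c)$.

The pair $(T,H_k\cap\bar G)$ is $e$-connected by Theorem \ref{thmain}, and $(H_k,H_k\cap\bar G)$ is $e$-connected by Theorem \ref{thgm}.2. By Lemma \ref{ltop}.2, so is $(T,H_k)$.
\end{proof}

\section{Exactness and counterexamples}\label{slimits}

\subsection{Proof of Theorem \ref{thexact}}\label{sexact}
Let $d'\leqslant d$ be the index computed from the polyhedra $P_i$, and let it be attained at a set $I$. Put $W:=\dir\sum_{i\in I}P_i$, so that $\dim W=d'+|I|$. The numbers $r_i:=\dim\pi_W(H_i)$ do not increase with $i$. They are non-negative, because $H_k\ne\varnothing$ by Theorem \ref{thmain}. We claim that $r_i<r_{i-1}$ for $i\in I$.

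Fix a rational point $a\in P_i$. Convexity gives finitely many rational points $a_p\in P_i$ such that, for a sufficiently divisible $q$, the function $f_i^q/x^{qa_p}$ is regular at $p$, for each $p\in\bar H_{i-1}\setminus T$. Let $C$ be an irreducible component of a fiber of $\pi_W|_{H_{i-1}}$. The characters $x^{q(a-a_p)}$ are constant on $C$. So the regular function $f_i^q/x^{qa}$ is bounded on $C$, and hence constant. Thus $C$ either lies in $H_i$ or misses it.

Every such $C$ has dimension at least $\dim H_{i-1}-r_{i-1}$, so the same holds for every non-empty fiber of $\pi_W|_{H_i}$. As $\dim H_i=\dim H_{i-1}-1$, the claim follows.

Consequently, the closure of $\pi_W(H_k)$ is an affine variety of dimension at most $d'$, and it has no cohomology in degree $d'+1$. Since $\dim T_W\geqslant d'+1$, there is a non-zero class in $\Ho^{d'+1}(T_W;\Q)$. Its pullback to $T$ is non-zero and vanishes on $H_k$. Hence $\Ho^{d'+1}(T,H_k;\Q)\ne0$, and the pair $(T,H_k)$ is not $(d'+1)$-connected. It is $d$-connected by Theorem \ref{thmain}, so $d=d'$.\hfill$\square$

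\subsection{Proof of Theorem \ref{thcounter}}\label{shalphen}
We realize the classical Halphen pencils of different indices on surfaces with one and the same Newton polytope. Put $r:=\mu/b$.

\smallskip
{\it i) The surface.} Take an elliptic curve $C$ and line bundles $\mathcal A$ and $\mathcal B$ of degree 2 on it, such that $\mathcal B\otimes\mathcal A^{-1}$ has order $2r$. As $\mathcal A\not\simeq\mathcal B$, they embed $C$ into $\CP^1_x\times\CP^1_y$ as a curve $g(x,y)=0$ of bidegree $(2,2)$. Choose the coordinates on the two factors and a polynomial $p(x)$ of degree 4 generically. Then $C$, the curve $P:=\{p=0\}$ and the four coordinate lines $x=0,\infty$ and $y=0,\infty$ form a normal crossing divisor. Put
$$f_1:=z\,p(x)-g(x,y).$$
The Newton polytope of $f_1$ does not depend on $r$.

Let $X$ be the toric $\CP^1$-bundle over $\CP^1\times\CP^1$ that compactifies $\cO(-2,2)$, with the fiber coordinate $z$. Then $S:=\bar H_1$ is the closure of the graph of the meromorphic section $g/p$. It is the blow-up of $\CP^1\times\CP^1$ at the eight points of $C\cap P$. The six toric divisors cut out on $S$, with multiplicity one, the strict transforms $\tilde C$ and $\tilde P$ and the four coordinate lines. These curves have normal crossings, so $S$ is transversal to all orbits.

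\smallskip
{\it ii) The pencil.} The normal bundle of $\tilde C$ in $S$ is
$$\mathcal N=\cO(2,2)|_C\otimes\cO_C(-C\cap P)=(\mathcal B\otimes\mathcal A^{-1})^{2}.$$
It has degree 0 and order $r$, so $\mathcal N^i$ has no cohomology for $0<i<r$. The surface $S$ is rational, and we have the exact sequences
$$0\to\cO_S((i-1)\tilde C)\to\cO_S(i\tilde C)\to\mathcal N^i\to0.$$
For $i<r$, they show that $\cO_S((r-1)\tilde C)$ has $h^0=1$ and $h^1=0$. For $i=r$, we conclude that $\cO_S(r\tilde C)$ has $h^0=2$ and has a section with no zeros on $\tilde C$. This gives a morphism $t:S\to\CP^1$ with the divisor of poles $r\tilde C$. Its fibers are connected: if the Stein factorization $S\to\CP^1\to\CP^1$ had the second map of degree greater than one, we would have $h^0>2$.

\smallskip
{\it iii) The curve.} For generic numbers $c_1,\ldots,c_b$, put
$$f_2:=(t-c_1)\cdots(t-c_b).$$
This function is regular on $H_1$, because $\tilde C$ lies outside the torus. The closure of its zero locus consists of $b$ disjoint smooth connected fibers of $t$. They are transversal to the boundary curves of $S$ and miss their intersection points. So we obtain a smooth SCI, and $H_2$ has $b$ components.

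The function $f_2$ has a pole of order $rb=\mu$ along $\tilde C$, and has order 0 along the other eight boundary curves. Hence the SCI is Newtonian, its boundary data and tropicalization do not depend on $b$, and $0\in N_2$.

Finally, the character $x^iy^jz^l$ vanishes along the lines $x=0$, $y=0$, $x=\infty$ and $y=\infty$ of $S$ to the orders
\begin{equation}\label{eqorders}
i,\qquad j,\qquad 2l-i,\qquad -2l-j.
\end{equation}
Each component of $\bar H_2$ is linearly equivalent to $r\tilde C$, so it meets all four lines. If the character is constant on a component, then the four numbers vanish, and $i=j=l=0$. So no component lies in a coset of a proper subtorus.\hfill$\square$

\begin{rem}\label{remlin}
1. The numbers \eqref{eqorders} are non-negative on $N_2$ and sum up to zero. So $N_2=\{0\}$, and these SCIs have index $-1$.

2. Question 5.4.1 of \cite{schon} proposes a version of the index built from the lineality spaces of the tropicalized equations. To agree with the case of generic equations, it should be read with the annihilators of these spaces in the role of $\dir N_i$. In our example, the first annihilator has dimension 3. The second one has dimension at least 2, since otherwise the tropical fan of $H_2$ would lie in a plane, contrary to \eqref{eqorders}. So this version of the index equals 1 and predicts that $H_2$ is connected, which fails for $b>1$.
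\end{rem}

\section{Discussion}\label{sdisc}

Theorems \ref{thmain} and \ref{thexact} determine the connectivity of $(T,H_k)$ for convex SCIs. For other SCIs, the index is only a lower bound. The Betti numbers $\beta_i$ with $i<d$ are now known, and Theorem \ref{thcounter} shows that $\beta_{d+1}$ need not be determined by the tropicalization, at least for $d=-1$. We do not settle the dimension in between.

\begin{quest}
Let $\cH$ be a smooth Newtonian SCI of index $d\geqslant0$. Does its tropicalization determine $\beta_d(H_k)$? For $d=0$, do the components of $H_k$ lie in pairwise distinct cosets of a subtorus?
\end{quest}

For $d=n-k$, the first answer is positive, by Theorem \ref{thmain} and the formula for the Euler characteristic in \cite{schon}.

Theorem \ref{thproj} is a statement about dimensions of algebraic sets, but its proof is topological.

\begin{quest}
Does Theorem \ref{thproj} hold over algebraically closed fields of positive characteristic?
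\end{quest}

\end{document}
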